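\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\hk}{\hat\kappa}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Static braneworld universes and their stability in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which static cosmological solutions of the induced-gravity braneworld are linearly stable when scalar, vector and tensor perturbations of both the brane and the bulk are allowed. The brane carries a perfect fluid with $\rho+p>0$, and the bulk has no naked singularity. We derive a necessary and sufficient criterion, assuming a non-positive bulk cosmological constant in the spatially closed case. Stable solutions exist for every sign of the spatial curvature, and in all of them the bulk lies outside the brane. For flat and closed universes without a ghost or a gradient instability, stability under homogeneous perturbations implies stability under all perturbations. The stable flat universes with $p=w\rho$ fill an explicit triangle in the density--tension plane, which is non-empty exactly when $w>1/3$. Open universes have an additional Jeans threshold, and they can be stable for any $w>0$.
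\end{abstract}

\noindent PACS number(s): 04.50.-h

\section{Introduction}

Static universes are of interest as possible initial states of nonsingular cosmologies \cite{EM}. In general relativity, the Einstein universe with ordinary matter is unstable to a change of its radius, although its inhomogeneous adiabatic modes are stable if the squared sound speed exceeds $1/5$ \cite{BEMT}. Braneworld models \cite{RS,DGP,CHS} have a larger supply of static solutions, so it is natural to ask whether any of them does better.

Static solutions of the Randall--Sundrum model were studied in \cite{CS,GM}. Iakubovskyi and Shtanov \cite{IS} added the scalar-curvature term to the action for the brane. They found closed, flat and open static universes and determined their stability under homogeneous and isotropic perturbations. Related analyses appear in \cite{ZWY} and, for negative-tension branes viewed as thin-shell wormholes, in \cite{KH}. Inhomogeneous scalar perturbations were considered in \cite{ZWYL}, where the bulk is represented by a Weyl fluid on the brane and stability is found for phantom matter. The five-dimensional equations were solved in \cite{SCM} for tensor perturbations of a closed static brane without induced gravity. To our knowledge, the coupled scalar problem for a static brane and its bulk has not been solved. This sector can be decisive: self-gravitating shells in four dimensions suffer from non-spherical instabilities that a radial analysis misses \cite{shell}.

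Here we treat all three sectors, with no approximation beyond linearization, and obtain a necessary and sufficient stability criterion. We use the bulk perturbation theory of \cite{MKIS,KI} and follow Deffayet \cite{Def} in turning the equation of state of the fluid into a boundary condition. Two of our conditions are the static counterparts of the known ghost and gradient conditions for the brane-bending mode \cite{ghost}. The new ingredients are a symmetric form of the boundary problem and a positivity property of static bulk perturbations. Together they control all wavelengths.

The plan is the following. Section~\ref{basic} describes the background. Section~\ref{static} treats homogeneous perturbations and states the criterion. In Sec.~\ref{pert}, we derive a conserved energy for each type of inhomogeneous perturbation, and in Sec.~\ref{stab} we complete the proof. Section~\ref{cases} describes the stable flat, closed and open universes, and Sec.~\ref{concl} summarizes the results.

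\section{Basic equations}\label{basic}

The model is that of \cite{IS}. The brane is the boundary of a five-dimensional vacuum bulk with cosmological constant $\Lambda_{\rm b}=6\lambda$, which is equivalent to imposing $\mathbb Z_2$ symmetry. With the extrinsic curvature $K_{ab}$ taken along the \emph{outer} normal, the equation on the brane is
\begin{equation}\label{junction}
m^2G_{ab}+\sigma h_{ab}-\tau_{ab}=-M^3(K_{ab}-Kh_{ab})\,.
\end{equation}
Here, $M$ and $m$ are the five- and four-dimensional Planck masses, $\sigma$ is the tension, and $\tau_{ab}$ describes a barotropic fluid with $c^2=dp/d\rho$. We put $\ell=2m^2/M^3\ge0$.

A static brane lies at $r=a$ in the Schwarzschild--(anti)-de~Sitter space with $f(r)=\kappa-\lambda r^2-C/r^2$. We write the metric as
\begin{equation}
ds^2=-N^2dt^2+dy^2+r^2\bar g_{ij}dx^idx^j\,,\qquad N^2=f(r)/f(a)\,,
\end{equation}
where $\bar g_{ij}$ is the metric of $S^3$, $\mathbb R^3$ or $H^3$ for $\kappa=1,0,-1$. The brane is at $y=0$, and the bulk is the region $y<0$. A prime denotes $\partial_y$, and a dot denotes $N^{-1}\partial_t$. The quantities
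\begin{equation}
\alpha=\frac{r'}{r}\,,\quad \beta=\frac{N'}{N}\,,\quad \ve=\alpha-\beta\,,\quad \hk=\frac{\kappa}{r^2}\,,\quad u=\frac{C}{r^4}
\end{equation}
obey
\begin{equation}\label{bg}
\begin{gathered}
\alpha^2=\hk-\lambda-u\,,\qquad \alpha\beta=u-\lambda\,,\qquad \alpha\ve=\hk-2u\,,\\
\alpha'=-\alpha\ve\,,\qquad \beta'=\beta\ve-4u\,.
\end{gathered}
\end{equation}
The bulk is the interior $r<a$ if $\alpha>0$, and the exterior $r>a$ if $\alpha<0$. We call it \emph{regular} unless it contains a singularity at $r=0$ that is not hidden by a horizon.

Equation (\ref{junction}) gives
\begin{equation}\label{brane}
\rho+\sigma=3M^3\Big(\alpha+\frac{\ell\hk}{2}\Big)\,,\qquad
\eta\equiv\frac{\rho+p}{M^3}=\ve+\ell\hk\,.
\end{equation}
On the brane, we also define
\begin{equation}
\gamma=1+\ell\alpha\,,\qquad \Delta=2+\ell(\alpha+\beta)=2\gamma-\ell\ve\,,\qquad \Gamma=\gamma+\Delta\,,
\end{equation}
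and note that $\alpha\eta=\gamma\hk-2u$. The sign of $\gamma$ selects the root of the quadratic Friedmann equation. In the terminology of \cite{SS,IS}, $\gamma>0$ is the BRANE1 branch and $\gamma<0$ is the BRANE2 branch.

Throughout the paper, we assume that
\begin{equation}\label{assume}
\eta>0\,,\quad c^2\ge0\,,\quad \alpha\ne0\,,\quad \gamma\ne0\,,\quad
\lambda\le0\ \text{ if }\ \kappa=1\,,
\end{equation}
and that the bulk is regular. The excluded values $\alpha=0$ and $\gamma=0$ are degenerate. At the first of them, $r$ is not a coordinate near the brane; at the second, the two branches meet.

\section{Static solutions}\label{static}

\subsection{Homogeneous perturbations}

By Birkhoff's theorem, a homogeneous and isotropic perturbation can only change the constant $C$ in the bulk. Such a change, like a change in the amount of fluid, merely shifts the equilibrium. We therefore displace the brane to $y=\zeta(t)$ in a fixed bulk. Then $\delta p=-3c^2M^3\eta\alpha\zeta$, and
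\[
\delta K^t{}_t=\ddot\zeta+\beta'\zeta\,,\qquad
\delta K^i{}_j=\alpha'\zeta\,\delta^i_j\,,\qquad
\delta G^i{}_j=2\alpha(\hk\zeta-\ddot\zeta)\,\delta^i_j\,.
\]
The spatial part of (\ref{junction}) becomes $\ddot\zeta=W\zeta$, where
\begin{equation}\label{W}
\gamma W=(1+3c^2)\alpha\eta+4u+\ve^2=3c^2\alpha\eta-\beta\eta+\Delta\hk\,.
\end{equation}
For $\kappa=0$ and $p=w\rho$, this is the expression found in \cite{IS}.

\medskip
{\bf Interior bulk ($\alpha>0$).} Here $\gamma>0$, so $W>0$ whenever $C\ge0$. Suppose that $C<0$. Then $f/r^2$ is a convex function of $r^{-2}$. It is positive on the brane and, by regularity, vanishes at some $r<a$. Its derivative with respect to $r^{-2}$ is therefore negative on the brane, which means that $\hk-2u<0$. This forces $\kappa=-1$ and $\ve<0$, whence $\eta<0$, contrary to (\ref{assume}). Thus every solution with a regular interior bulk is unstable.

\medskip
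{\bf Exterior bulk ($\alpha<0$).} From now on, we consider only this case. We need two facts about its geometry.
\begin{itemize}
\item If $\kappa\le0$, then $\ve>0$ on the brane, so $\kappa<2C/a^2$. Hence $\hk-2u<0$ for all $r\ge a$, and $f/r^2$ increases with $r$. It follows that $\lambda<0$ and that $\ve>0$ and $\beta<0$ throughout the bulk. For $\kappa=0$, we also have $C>0$.
\item If $\kappa=1$, then $f>0$ for all $r\ge a$. If, in addition, $\gamma>0$, then $2u=\gamma\hk-\alpha\eta>0$. Hence $C>0$, and again $\beta<0$ throughout the bulk.
\end{itemize}
For $\gamma>0$, the condition $W<0$ reads
\begin{equation}\label{c0}
c^2>c_0^2\equiv\frac{|\beta|\eta+\Delta\hk}{3|\alpha|\eta}=\frac13+\frac{2\gamma\hk+\ve^2}{3|\alpha|\eta}\,.
\end{equation}

\subsection{The stability criterion}

We expand the perturbations in harmonics on which the Laplacian of $\bar g_{ij}$ equals $-k^2$. For scalar harmonics, $k^2=l(l+2)$ if $\kappa=1$, $k>0$ if $\kappa=0$, and $k\ge1$ if $\kappa=-1$, in addition to the homogeneous mode. We write
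\begin{equation}
q^2=\frac{k^2}{r^2}\,,\qquad \mu=q^2-3\hk\,.
\end{equation}
At infinity, we require finite energy. For $\lambda<0$, this amounts to keeping the conformal boundary metric fixed.

We call a solution \emph{stable} if two conditions hold. First, its homogeneous mode, and for $\kappa=1$ its scalar dipole mode, oscillate with nonzero real frequency. Second, the conserved energy derived in Sec.~\ref{pert} is positive definite for every other dynamical harmonic. Each harmonic then stays bounded in the energy norm. As usual, time-independent vorticity and rotation do not count as instabilities.

For $\lambda<0$, let $\chi$ be the solution of
\begin{equation}\label{riccati}
\chi'=\frac{3|\beta|}{2}+\Big(\beta-2\alpha+\frac{4u}{\beta}\Big)\chi-\Big(\frac{|\beta|}{2}+\frac{2\mu}{3|\beta|}\Big)\chi^2\,,\qquad \chi(-\infty)=3\,,
\end{equation}
and define, on the brane,
\begin{equation}\label{Dk}
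\cD(k)=6u+\mu\,\frac{\Gamma\ell|\beta|+\big[\Gamma+(1+\ell\beta)^2\big]\chi}{1+\Gamma+\ell|\beta|\chi}\,.
\end{equation}

\medskip
\noindent{\bf Criterion.} \emph{A static solution with a regular bulk that satisfies (\ref{assume}) is stable if and only if}
\begin{equation}\label{crit}
\alpha<0\,,\qquad \gamma>0\,,\qquad \Gamma\ge0\,,\qquad c^2>c_0^2\,,
\end{equation}
\emph{and, in the case $\kappa=-1$,}
\begin{equation}\label{crit2}
c^2\,\cD(1)>|\beta|\eta\,.
\end{equation}
\emph{If the first of these conditions to fail is strictly reversed, there is an exponentially growing mode. The one possible exception is $\kappa=1$ with $\gamma<0$, for which we prove only that there is a ghost.}

\medskip
The next two sections contain the proof.

\section{Inhomogeneous perturbations}\label{pert}

\subsection{Tensor and vector modes}

For a tensor mode $\delta g_{ij}=2r^2H\,\mathbb T_{ij}$, put $n_T=k^2+2\kappa>0$. The bulk equation \cite{KI} and the condition (\ref{junction}) are
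\begin{equation}
(Nr^3H')'=Nr^3\Big(\ddot H+\frac{n_T}{r^2}H\Big)\,,\qquad
\Big[H'+\frac\ell2\Big(\ddot H+\frac{n_T}{r^2}H\Big)\Big]_{y=0}=0\,.
\end{equation}
They conserve the positive quantity
\begin{equation}
\int Nr^3\Big(\dot H^2+H'^2+\frac{n_T}{r^2}H^2\Big)dy+\frac{\ell a^3}{2}\Big(\dot H^2+\frac{n_T}{a^2}H^2\Big)_{y=0}.
\end{equation}

For a vector mode with $n_V=k^2-2\kappa>0$, choose the gauge $\delta g_{ij}=0$ and write $\delta g_{ti}=Nr^2v_t\mathbb V_i$ and $\delta g_{yi}=r^2v_y\mathbb V_i$. The bulk equations give \cite{KI}
\begin{equation}
n_Vr^3v_t=-\Omega'\,,\qquad n_Vr^3v_y=-\dot\Omega\,,\qquad
\Big(\frac{N\Omega'}{r^3}\Big)'=\frac{N}{r^3}\Big(\ddot\Omega+\frac{n_V}{r^2}\Omega\Big)\,.
\end{equation}
The traceless part of (\ref{junction}) is $v_y+\ell\dot v_t/2=0$, so $\Omega+\ell\Omega'/2$ is constant on the brane. The $ti$ component identifies this constant, up to a factor, with the vorticity of the fluid. Hence the positive quantity
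\begin{equation}
\int\frac{N}{r^3}\Big(\dot\Omega^2+\Omega'^2+\frac{n_V}{r^2}\Omega^2\Big)dy+\frac{\ell}{2a^3}\,\Omega'^2\Big|_{y=0}
\end{equation}
is conserved. The modes with $\kappa=1$ and $n_V=0$ describe stationary rotation \cite{KI}. Thus the tensor and vector sectors impose no conditions.

\subsection{Scalar modes in the bulk}

For a scalar harmonic $\mathbb S$ with $q^2>0$ and $\mu>0$, the gauge is completely fixed by
\begin{equation}
ds^2=-(1+2A\mathbb S)N^2dt^2+2Ng\,\mathbb S\,dt\,dy+(1+2B\mathbb S)dy^2+(1+2F\mathbb S)r^2\bar g_{ij}dx^idx^j.
\end{equation}
We introduce
\begin{equation}
\Theta=F'-\alpha B\,,\qquad h=\mu+6u=q^2-3\alpha\ve\,.
\end{equation}
By Sec.~\ref{static}, $h>0$ throughout the bulk if $\kappa\le0$ or $\gamma>0$. In the remaining case, this is true for large $k$, which is all we shall need.

On the surfaces of constant $y$, we have $\delta K^i{}_j=\Theta\,\mathbb S\,\delta^i_j$, $\delta K_{ti}=-\frac12Ng\,\partial_i\mathbb S$, and $\delta K^t{}_t=\Xi\,\mathbb S$ with $\Xi=A'-\beta B+\dot g$. The traceless $ij$ equation is $A+B+F=0$. The two Codazzi equations and the Gauss equation on these surfaces are
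\begin{gather}
q^2g=6(\dot\Theta+\ve\dot F)\,,\qquad \Xi=\tfrac12\dot g-2\Theta+\ve A\,,\label{codazzi}\\
3(2\alpha+\beta)\Theta+3\alpha\Xi=2\mu F+3\ddot F+q^2A\,,\label{gauss0}
\end{gather}
and the Hamiltonian constraint on the surfaces of constant $t$ is
\begin{equation}\label{ham}
3\Theta'+12\alpha\Theta=2\mu F+hB\,.
\end{equation}

Define $z$ and $\xi$ by
\begin{equation}\label{zxi}
q^2z=3(\Theta+\ve F)\,,\qquad \xi=F-\alpha z\,,
\end{equation}
so that $g=2\dot z$. Eliminating $\Xi$ from (\ref{gauss0}), we get
\begin{equation}\label{gauss}
hA+2\mu F+3\ddot\xi=3\beta\Theta\,.
\end{equation}
With the help of (\ref{bg}), Eq.~(\ref{ham}) becomes $z'+(\alpha+\beta)z=F-A$. Combining this with (\ref{zxi}) and (\ref{gauss}) gives
\begin{gather}
\xi'+2\alpha\xi=\Theta=\tfrac13hz-\ve\xi\,,\label{xi}\\
hz'+2(\beta h-\alpha\mu)z=3(\ddot\xi+U\xi)\,,\qquad U=q^2-2\hk-\ve^2\,.
\end{gather}
Since $h'=2\alpha\mu-4\alpha h$, the variable $Q=r^3\xi/N$ satisfies
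\begin{equation}\label{master}
(\varpi Q')'=\varpi(\ddot Q+UQ)\,,\qquad \varpi=\frac{3a\,h(a)\,N^3}{h^2r^7}\,.
\end{equation}
The normalization is chosen so that $\varpi QQ'=\xi z$ and $\varpi Q^2=3\xi^2/h$ on the brane. This is a form of the Kodama--Ishibashi equation \cite{KI}, whose variable is proportional to $\xi/(h\sqrt r)$.

Conversely, a solution of (\ref{master}) determines $z$, $F$, $A$, $B$ and $g$, and the remaining Einstein equations follow from the Bianchi identities. The $t$ identity gives the $ti$ equation. The $y$ and $i$ identities give $h$ times the $yi$ equation, and then the $ij$ trace.

For $\lambda<0$, the solutions of (\ref{master}) behave at infinity as a constant or as $\ln r$. The logarithmic one has infinite energy and changes the boundary metric, so it is excluded.

\subsection{Scalar modes on the brane}

Let the brane lie at $y=\zeta\mathbb S$. Its metric is in the longitudinal gauge, with temporal and spatial potentials
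\begin{equation}
\Phi=A+\beta\zeta\,,\qquad \Psi=F+\alpha\zeta\,.
\end{equation}
Its extrinsic curvature has
\[
\delta K^i{}_j=(\Theta+\alpha'\zeta)\,\mathbb S\,\delta^i_j-\zeta\nabla^i\nabla_j\mathbb S\,,\qquad
\delta K_{ti}=-(\dot z+\dot\zeta)\,\partial_i\mathbb S\,.
\]
Put $\delta\rho=(\rho+p)D\,\mathbb S$ and $X=\ell\Psi+z+\zeta$. The traceless and $tt$ components of (\ref{junction}) are
\begin{equation}\label{jj}
\zeta=-\frac\ell2(\Phi+\Psi)\,,\qquad
\eta D=\ell\mu\Psi+3\Theta+h\zeta=q^2X-3\eta\Psi\,.
\end{equation}
The $ti$ component says that the momentum density of the fluid is $M^3\dot X\partial_i\mathbb S$. By the Codazzi and Bianchi identities, the spatial trace is then equivalent to the Euler equation
\begin{equation}\label{euler}
\ddot X+\eta(c^2D+\Phi)=0\,.
\end{equation}

Define
\begin{equation}
J=\gamma q^2-3\alpha\eta=\gamma\mu+6u\,,
\end{equation}
which is positive if $\gamma>0$. The relation $\xi=\gamma\Psi-\alpha X$, together with (\ref{jj}) and (\ref{gauss}), gives
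\begin{equation}\label{solve}
\begin{gathered}
J\Psi=q^2\xi+\alpha\eta D\,,\qquad JX=3\eta\xi+\gamma\eta D\,,\\
J\Phi=\beta\eta D-\Delta\mu\Psi-3\ddot\xi\,.
\end{gathered}
\end{equation}
On substitution into (\ref{euler}), the terms with $\ddot\xi$ cancel, leaving
\begin{equation}\label{dens}
\gamma\ddot D+(c^2J+\beta\eta)D=\Delta\mu\Psi\,.
\end{equation}
As a check, take the formal limit $\ell\to\infty$, in which $\Psi\to\hk D/\mu$. Equation (\ref{dens}) becomes $\ddot D+(c^2\mu-\hk)D=0$. For $\kappa=1$ and $l=2$, this reproduces the bound $c^2>1/5$ of general relativity \cite{BEMT}.

We now insert (\ref{solve}) into $z=X+\frac\ell2(\Phi-\Psi)$ and multiply (\ref{dens}) by $\nu=\eta h/(2J\mu q^2)$. The result is a symmetric system:
\begin{equation}\label{bc}
-z=T_1\ddot\xi+P_{11}\xi+P_{12}D\,,\qquad 0=T_2\ddot D+P_{12}\xi+P_{22}D\,,
\end{equation}
where
\begin{equation}
\begin{gathered}
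T_1=\frac{3\ell}{2J}\,,\qquad T_2=\gamma\nu\,,\qquad
P_{11}=\frac{\ell q^2(J+\Delta\mu)}{2J^2}-\frac{3\eta}{J}\,,\\
P_{12}=-\frac{\eta\Delta h}{2J^2}\,,\qquad
P_{22}=\nu\Big(c^2J+\beta\eta-\frac{\alpha\eta\Delta\mu}{J}\Big)\,.
\end{gathered}
\end{equation}
Equations (\ref{master}) and (\ref{bc}) conserve the energy $\frac12(\mathcal T+\mathcal P)$, with
\begin{align}
\mathcal T&=\int\varpi\dot Q^2\,dy+T_1\dot\xi^2+T_2\dot D^2\,,\label{kin}\\
\mathcal P&=\int\varpi\,(Q'^2+UQ^2)\,dy+P_{11}\xi^2+2P_{12}\xi D+P_{22}D^2\,.\label{pot}
\end{align}
Its sign is fixed by requiring bulk gravitational waves to carry positive energy. As $k\to\infty$,
\begin{equation}\label{large}
T_1\simeq\frac{3\ell}{2\gamma q^2}\,,\qquad T_2\simeq\frac{\eta}{2q^4}\,,\qquad
P_{11}\to\frac{\ell\Gamma}{2\gamma^2}\,,\qquad P_{12}=O(q^{-2})\,.
\end{equation}

It remains to treat the dipole, $\kappa=1$ and $\mu=0$. Its bulk perturbation is pure gauge \cite{KI} and can be set to zero. Then $X=\gamma\zeta$, $\Phi=\beta\zeta$ and $\eta D=6u\zeta$, and (\ref{euler}) gives
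\begin{equation}\label{dipole}
\gamma\ddot\zeta+(6uc^2+\beta\eta)\zeta=0\,.
\end{equation}

\section{Stability of the scalar modes}\label{stab}

\subsection{Static perturbations of the bulk}\label{pos}

Let $\gamma>0$, and let $Q_0$ be the time-independent solution of (\ref{master}) with finite energy, chosen to be negative near infinity. Put $V=A+2F$. We show that, for this solution,
\begin{equation}\label{signs}
A>0\,,\qquad V>0\,,\qquad \Theta<0\,,\qquad \xi<0
\end{equation}
throughout the bulk.

Equation (\ref{gauss}) now reads $3\beta\Theta=6uA+\mu V$. Together with (\ref{codazzi}), it gives
\begin{equation}\label{coop}
\begin{aligned}
V'&=-\Big(\alpha+\frac\beta2\Big)V-\frac{3\beta}{2}A\,,\\
A'&=-\Big(\frac\beta2+\frac{2\mu}{3\beta}\Big)V+\Big(\alpha-\frac{3\beta}{2}-\frac{4u}{\beta}\Big)A\,.
\end{aligned}
\end{equation}

First consider the neighbourhood of infinity. For $\lambda<0$, Eq.~(\ref{master}) gives $Q_0'/Q_0\simeq U/(2\sqrt{-\lambda})$, whence
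\[
A\simeq F\simeq-\frac{q^2\xi}{2\mu}\,,\qquad V\simeq3A\,,\qquad 3\beta\Theta\simeq\mu V\,.
\]
For $\lambda=0$, we have $\kappa=1$, $u>0$ and $Q_0\propto r^{1-l}$, whence
\[
A\simeq-\frac{2l\xi}{l+3}\,,\qquad \Theta\simeq\frac{l\xi}{r}\,,\qquad \mu V\simeq-\frac{3l(l-1)}{l+3}\,u\xi\,.
\]
In both cases, (\ref{signs}) holds near infinity.

Since $\beta<0$ and $\mu>0$, both off-diagonal coefficients in (\ref{coop}) are positive. Hence $A$ and $V$ remain positive as $y$ increases. If $u\ge0$, it follows at once that $\Theta<0$. If $u<0$, then at a first zero of $\Theta$, Eqs.~(\ref{gauss}) and (\ref{ham}) would give
\[
\Theta'=-\frac{h(\mu-2u)}{2\mu}\,A<0\,,
\]
which is impossible for a function that reaches zero from below. Finally, $(r^2\xi)'=r^2\Theta<0$ by (\ref{xi}), so $\xi$ stays negative. This proves (\ref{signs}).

The ratio $\chi=V/A$ is thus finite and positive, and for $\lambda<0$ it solves (\ref{riccati}). For $\lambda=0$, we use this ratio to define $\cD(k)$ by (\ref{Dk}).

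\subsection{The case $\gamma>0$}

Here the kinetic form (\ref{kin}) is positive definite. The forms $\mathcal T$ and $\mathcal P$ define a self-adjoint operator that is bounded below and has no negative essential spectrum. If $\mathcal P$ takes a negative value, this operator has a negative eigenvalue $\omega^2$, which is an exponentially growing mode. It therefore suffices to find the sign of $\mathcal P$.

\medskip
{\bf Case 1.} $\Gamma<0$. This requires $\ell>0$. Take $D=0$ and $Q\propto\exp(ky/a)$, cut off at a fixed distance from the brane. The integral in (\ref{pot}) is $O(\xi^2/k)$, while $P_{11}$ tends to a negative constant by (\ref{large}). All sufficiently large $k$ are therefore unstable.

\medskip
{\bf Case 2.} $\Gamma\ge0$. Since $Q_0$ has no zeros, integration by parts gives
\begin{equation}\label{jacobi}
\mathcal P=\int\varpi Q_0^2\Big[\Big(\frac{Q}{Q_0}\Big)'\Big]^2dy+
\begin{pmatrix}\xi&D\end{pmatrix}\mathsf P\begin{pmatrix}\xi\\ D\end{pmatrix},\qquad
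\mathsf P=\begin{pmatrix}R_0+P_{11}&P_{12}\\ P_{12}&P_{22}\end{pmatrix},
\end{equation}
where $R_0$ is the value of $z/\xi$ for $Q_0$ on the brane. The sign of $\mathcal P$ is thus decided by the matrix $\mathsf P$.

To evaluate it, suppose first that $\Delta\ne0$. Take the static solution $Q_0$ and define $\zeta$ and $D$ by (\ref{jj}), without imposing the Euler equation. Then $\Delta\zeta=\ell B=-\ell(V+A)/2$, so that
\begin{align}
\hat\Phi\equiv\Delta\Phi&=\tfrac12\big[(1+\Gamma)A+\ell|\beta|V\big]>0\,,\\
\Delta\Psi&=\tfrac12\big[(2+\ell\beta)V-(\Gamma-1)A\big]\,.
\end{align}
Using $\Delta+\gamma=\Gamma$ and $\Delta-\gamma=1+\ell\beta$, we find
\[
2\Delta(\gamma\Phi+\Delta\Psi)=\Gamma\ell|\beta|A+\big[\Gamma+(1+\ell\beta)^2\big]V\,.
\]
The last of Eqs.~(\ref{solve}) therefore becomes
\begin{equation}
\beta\eta D=6u\Phi+\mu(\gamma\Phi+\Delta\Psi)=\cD(k)\,\Phi\,.
\end{equation}
The first of Eqs.~(\ref{bc}) holds for this configuration, because its derivation did not use the Euler equation. The right-hand side of the second equals $\nu J(c^2D+\Phi)$. Consequently,
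\begin{equation}\label{det}
R_0+P_{11}=\frac{h\hat\Phi}{2J^2\beta\xi}\,\cD(k)\,,\qquad
\det\mathsf P=\frac{h\nu\hat\Phi}{2J\beta\xi}\,\big[c^2\cD(k)-|\beta|\eta\big]\,.
\end{equation}
By continuity in $\ell$, these identities also hold for $\Delta=0$. Their prefactors are positive by (\ref{signs}). Hence the energy of the harmonic $k$ is positive definite if and only if
\begin{equation}\label{each}
c^2\cD(k)>|\beta|\eta\,,
\end{equation}
and the reverse strict inequality gives a growing mode.

We now impose (\ref{each}) for all $k$. The fraction in (\ref{Dk}) is positive; for $\Gamma=0$, this follows from $1+\ell\beta=-2\gamma\ne0$. Thus $\cD(k)>6u$.

\medskip
{\it Flat and closed universes.} Here $u>0$. Both (\ref{each}) and the stability of the dipole (\ref{dipole}) follow from $6uc^2>|\beta|\eta$. We show that this is implied by $c^2>c_0^2$. From (\ref{c0}) and $2u=\gamma\hk+|\alpha|\eta$,
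\begin{equation}
|\alpha|\eta\,\big(6uc_0^2-|\beta|\eta\big)=\hk\,\big(\gamma|\beta|\eta+2u\Delta\big)\,.
\end{equation}
For $\kappa=0$, the right-hand side vanishes. For $\kappa=1$ and $\Delta\ge0$, it is positive. For $\kappa=1$ and $\Delta<0$, we have $\ell\ve>2\gamma$, so $\ve\eta>2\gamma\hk$. Since $\Delta\ge-\gamma$,
\[
\gamma|\beta|\eta+2u\Delta\ge\gamma\big(|\beta|\eta-2u\big)=\gamma(\ve\eta-\gamma\hk)>0\,.
\]
In every case $6uc_0^2\ge|\beta|\eta$, as required.

\medskip
{\it Open universes.} We show that $\cD(k)$ increases with $k$, so that (\ref{each}) reduces to (\ref{crit2}). Let $k_1<k_2$. By (\ref{riccati}), the difference $d=\chi_1-\chi_2$ satisfies a linear equation $d'=-bd+s$, with $s>0$ and $b\to2\sqrt{-\lambda}$ as $y\to-\infty$. Its bounded solution is positive, so $\chi$ decreases with $k$. On the other hand, with $n=k^2+3$,
\[
(n\chi)'=\frac{3|\beta|n}{2}+\Big(\beta-2\alpha+\frac{4u}{\beta}\Big)n\chi-\Big(\frac{|\beta|}{2n}+\frac{2}{3|\beta|r^2}\Big)(n\chi)^2\,.
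\]
At fixed $n\chi$, the right-hand side increases with $n$, and so does the initial value $3n$. Hence $\mu\chi$ increases with $k$. In (\ref{Dk}), the numerator multiplied by $\mu$ therefore increases, while the denominator does not.

This proves the criterion for $\gamma>0$.

\subsection{The case $\gamma<0$}

By (\ref{large}), $T_1<0$ for large $k$, while the bulk term in (\ref{kin}) is positive. The energy is indefinite, so the solution has a ghost and is not stable. A ghost alone need not produce a growing linear mode. We now show that it does so for $\kappa\le0$.

In this case, $\lambda<0$ and $\ve>0$, and the squared speed of the brane-bending mode is
\begin{equation}
v^2=\lim_{k\to\infty}\frac{P_{11}}{q^2T_1}=\frac{\Gamma}{3\gamma}=1-\frac{\ell\ve}{3\gamma}>1\,.
\end{equation}
Consider modes proportional to $\exp(-i\omega t)$, and put $E=\omega^2$. Let $Q$ be the solution of (\ref{master}) that tends to $1$ at infinity, and let $R(E)$ be its value of $z/\xi$ on the brane. For large $k$, the system (\ref{bc}) becomes
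\begin{equation}\label{disp}
\mathcal H(E)\equiv-R(E)-P_{11}+\frac{P_{12}^2}{P_{22}-T_2E}=|T_1|\,E\,.
\end{equation}
Green's identity gives
\[
-\,{\rm Im}\,R=\frac{{\rm Im}\,E}{|\xi|^2}\int\frac{\varpi|Q|^2}{N^2}\,dy\,.
\]
Since $T_2>0$, the meromorphic function $\mathcal H/|T_1|$ maps the upper half-plane into itself. It grows only as $|E|^{1/2}$ along the imaginary axis. A fixed point in the upper half-plane is a growing mode.

Suppose that there is no such fixed point for any sufficiently large $k$. By the Denjoy--Wolff theorem, (\ref{disp}) then has a distinguished real root $E_*(k)$ at which $d\mathcal H/dE\le|T_1|$. By a theorem of Heins, this root depends continuously on the map, and hence on $k$. Both theorems are stated in \cite{Heins}. The root is not a pole of $R$, so $Q(0)\ne0$.

Each of the two non-constant terms of $\mathcal H$ has a positive derivative, so each derivative is at most $|T_1|$. For the rational term, this gives
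\[
\Big|\frac{P_{12}^2}{P_{22}-T_2E_*}\Big|\le|P_{12}|\sqrt{|T_1|/T_2}=O(k^{-1})\,.
\]
For $-R$, it gives $\int\varpi N^{-2}Q^2dy\le|T_1|\xi^2$. On a fixed interval $I$ adjacent to the brane, this implies $\int_IQ^2dy\le{\rm const}\cdot Q(0)^2$, uniformly in $k$.

Put $L^2=k^2/a^2+|E_*|$. The standard derivative estimate for (\ref{master}) on an interval of length $1/L$ is $Q'(0)^2\le{\rm const}\cdot L^3\int_IQ^2dy$. Thus $R=3Q'/(hQ)=O(L^{3/2}k^{-2})$. Equation (\ref{disp}) now yields $E_*=P_{11}/T_1+O(L^{3/2})$, and therefore $a^2E_*/k^2\to v^2$.

Since $v^2>1$, we have $E_*/N^2-U\ge{\rm const}\cdot k^2$, with a positive constant, on a fixed interval near the brane. By Sturm comparison, the number of zeros of $Q$ tends to infinity with $k$. But this number cannot change as $k$ varies continuously. Indeed, the zeros are simple, and they can enter neither at the brane, where $Q\ne0$, nor at infinity, where $Q\to1$.

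This contradiction shows that growing modes occur at arbitrarily large $k$, and it completes the proof of the criterion.

\section{Stable solutions with zero and nonzero spatial curvature}\label{cases}

In this section, $p=w\rho$ and $c^2=w$. Given the bulk and the position of the brane, Eq.~(\ref{brane}) determines $\rho$ and $\sigma$.

\medskip
{\bf Case 1.} $\kappa=0$. For $m\neq0$, we use the dimensionless density and tension of \cite{IS}, $\hat\rho=\rho\ell^2/6m^2$ and $\hat\sigma=\sigma\ell^2/6m^2$. Then
\[
\ell\alpha=\hat\rho+\hat\sigma\,,\qquad \ell\ve=3(1+w)\hat\rho\,,\qquad \Gamma=3(1+\hat\sigma-w\hat\rho)\,.
\]
The conditions (\ref{crit}) are equivalent to
\begin{equation}\label{triangle}
w>\frac13\,,\qquad w\hat\rho-1\le\hat\sigma<-\frac{2(1+3w)}{3w-1}\,\hat\rho\,.
\end{equation}
This is a triangle, covering the range $0<\hat\rho<(3w-1)/[(1+w)(2+3w)]$. The bulk is the exterior of a planar anti-de~Sitter black hole, with no horizon or singularity in the retained region. These solutions lie on the BRANE1 branch and have negative tension, so they fall outside the domain considered for that branch in \cite{IS}.

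By contrast, the homogeneously stable flat solutions with $w<1/3$ displayed in \cite{IS} have $\hat\sigma>0$. They therefore have $\alpha>0$ and $C<0$, and their bulk contains a naked singularity.

\medskip
{\bf Case 2.} $\kappa=1$. By (\ref{c0}), stability again requires $w>1/3$. It can be achieved even with $\Lambda_{\rm b}=0$. Take $C=a^2/2$, so that $\ve=0$, $|\alpha|=1/(\sqrt2a)$, $\Gamma=3\gamma$ and $\rho+p=2m^2/a^2$. The solution is stable exactly when
\begin{equation}
1<\frac{\sqrt2\,a}{\ell}<\frac{1+3w}{2}\,.
\end{equation}
After $\mathbb Z_2$ doubling, this is an asymptotically flat five-dimensional thin-shell wormhole. For $1/3<w\le1$, it is stable in every multipole with a causal sound speed.

\medskip
{\bf Case 3.} $\kappa=-1$. Without dark radiation, (\ref{crit2}) can be evaluated in closed form. For $C=0$, the static equations give $\Theta'+(\alpha+\beta)\Theta=q^2\xi$. In terms of $S=r^2\xi$ and $x=1/(|\lambda|r^2)$, this is
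\[
4\frac{d}{dx}\Big[x(1-x)\frac{dS}{dx}\Big]=k^2S\,.
\]
For $k=1$, the regular solution is the complete elliptic integral $\mathbf K(x)$ with parameter $x$. Using $\mu V=3\beta\Theta$ and $\mu F=q^2\xi+3\alpha\Theta$, we obtain
\begin{equation}
\frac1\chi=\frac{\mathbf K(x)}{3\,d\mathbf K/dx}+2x-1\,,\qquad x=\frac{1}{|\lambda|a^2}\,.
\end{equation}

For general $C$, the low-density limit is simple. Fix $\lambda$ and $\ell$ with $\ell\sqrt{-\lambda}<1$. Let $a\to\infty$ with $\theta=|\alpha|\eta a^2/\gamma>0$ fixed, so that $2u=\gamma(\theta-1)/a^2$ on the brane. The coefficients of (\ref{riccati}) converge uniformly to those of
\[
\chi'=-\tfrac12\sqrt{-\lambda}\,(\chi-3)(\chi+1)\,.
\]
The constants $3\pm\epsilon$ are eventually barriers, so $\chi\to3$. Also, $\Gamma\to3\gamma$ and $\ell|\beta|\to1-\gamma$, which gives $a^2\cD(1)\to3\gamma(\theta+3)$. The solution is therefore stable for large $a$ if
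\begin{equation}
w>\max\Big\{\frac{\theta}{3(\theta+3)}\,,\ \frac{\theta-2}{3\theta}\Big\}\,,
\end{equation}
and unstable for large $a$ if the inequality is strictly reversed.

Taking $\theta$ small gives stable open universes for every $w>0$. The case $C=0$ is $\theta=1$, and the threshold is then $w=1/12$. Thus a dilute radiation-filled open universe in a pure anti-de~Sitter bulk is stable. For $0\le w<1/12$, the same geometry passes the homogeneous test but has a Jeans instability.

\section{Conclusions}\label{concl}

We have extended the homogeneous stability analysis of \cite{IS} to all linear perturbations of the brane and the bulk. The result is the criterion (\ref{crit}), (\ref{crit2}). Unlike general relativity, this theory has static universes with an ordinary causal fluid that are stable in every sector, and they occur for each sign of the spatial curvature. Flat and closed ones require $c^2>1/3$. Open ones exist for any $c^2>0$, while dust never gives a stable solution.

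The criterion also restricts emergent-universe scenarios. At a static solution, the Friedmann equation gives $\partial H^2/\partial\rho=2\alpha/(3M^3\gamma)$ for the Hubble parameter $H$, and (\ref{crit}) makes this negative. Under our assumptions, no stable static universe has a positive cosmological gravitational coupling. The stable solutions are therefore not, as they stand, initial states for the observed universe.

Our analysis is linear, and it does not cover closed universes with $\Lambda_{\rm b}>0$ or the degenerate cases $\alpha=0$ and $\gamma=0$. For closed universes on the BRANE2 branch, we have established a ghost but have not decided whether a growing linear mode always accompanies it.

\end{document}
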